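\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The metric dimension of random graphs]{The metric dimension of random graphs above the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic value of the metric dimension of $\G(n,p)$ for every $p=o(1)$ with $np\ge(1+\eps)\log n$. This closes the gaps in the bounds of Bollob\'as, Mitsche and Pra\l{}at and of D\'iaz, Hartle and Moore. When $np$ has order $\log n$, the answer depends on the vertices of atypical degree and is the value of a linear program.
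\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph on $n$ vertices. A vertex $w$ \textbf{separates} two vertices $u$ and $v$ if $\dist(u,w)\ne\dist(v,w)$. A set $R\subseteq V$, whose members we call \textbf{landmarks}, is a \textbf{resolving set} if every two distinct vertices are separated by some landmark. The least size of a resolving set is the \textbf{metric dimension} $\beta(G)$, a parameter due to Slater~\cite{Sl} and to Harary and Melter~\cite{HM}. If $G$ has diameter $D$, then
\[
\frac{\log n}{\log (D+1)}\le\beta(G)\le n-1,
\]
because $r$ landmarks produce at most $(D+1)^r$ vectors of distances, and a landmark separates itself from every other vertex.

\bigskip

We work with the \textbf{binomial random graph} $\G(n,p)$, in which each pair from a set $V$ of $n$ vertices is an edge with probability $p=p(n)$, independently of the other pairs. Throughout, $d=np$. Limits are taken as $n\to\infty$, and an event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$. We write $f\sim g$ if $f/g\to1$, and $f\ll g$ if $f/g\to0$. Logarithms are natural.

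The metric dimension of $\G(n,p)$ was studied by Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP} for $d\gg\log^5n$. They found its asymptotic value for constant $p$. For $p=o(1)$, suppose that $j$ is an integer for which $c=d^j/n$ satisfies $c=\Omega(1)$ and $c=o(d)$. They found the asymptotic value when $c$ is bounded or grows slowly, and for larger $c$ they showed that a.a.s.
\begin{equation}\label{eq:BMP}
(1+o(1))\frac{\log d^{j-1}}{e^{-c}+c/d}\le\beta(\G(n,p))\le(1+o(1))\frac{\log n}{e^{-c}+c/d}.
\end{equation}
When $d$ is a power of $n$, the ratio of these bounds can be close to $2$. D\'iaz, Hartle and Moore~\cite{DHM} gave upper and lower bounds for $(1+\eps)\log n\le d\le\log^5n$, the latter by an entropy argument. Their bounds do not determine the asymptotic value either. For $d<1$, see Mitsche and Ru\'e~\cite{MR}. We determine the asymptotic value in the whole range $(1+\eps)\log n\le d=o(n)$.

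\bigskip

The answer involves three quantities. First, let
\[
I(a)=a\log a-a+1,\qquad \phi(a)=\log n-dI(a),\qquad J=[a_-,a_+]=\{a>0:\phi(a)\ge0\}.
\]
Second, for $z>0$ let
\[
h(z)=-\log\sum_{k\in\Z}\Big(e^{-zd^k}-e^{-zd^{k+1}}\Big)^2 ,
\]
and note that $h(zd)=h(z)$. Third, let
\begin{equation}\label{eq:LP}
\Lambda=\inf\Big\{\sum_{b\in J}x_b\ :\ \sum_{b\in J}x_b\,h(ab/n)\ge2\phi(a)\ \text{ for all }a\in J\Big\},
\end{equation}
where $x$ ranges over the non-negative functions on $J$ with finite support.

Informally, there are about $e^{\phi(a)}$ vertices of degree near $ad$. The distance from such a vertex to a landmark of degree $bd$ exceeds $k$ with probability about $\exp(-abd^k/n)$. Thus the landmark fails to separate two of them with probability about $e^{-h(ab/n)}$, and $x_b$ stands for the number of landmarks of degree $bd$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$, suppose that
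\[
d\ge(1+\eps)\log n\qquad\text{and}\qquad d=o(n),
\]
and let $G\in\G(n,p)$. Then a.a.s.
\[
\beta(G)\sim\beta_0:=\Big(1-\frac{\log\Lambda}{\log n}\Big)\Lambda .
\]
\end{theorem}

In most of this range the program~\eqref{eq:LP} can be solved explicitly.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let $c=d^j/n$ for an integer $j=j(n)$. The following hold a.a.s.
\begin{enumerate}
\item[(i)] If $d\gg(\log n)(\log\log n)^2$, then
\[
\beta(G)\sim\frac{2\log(nh(c))}{h(c)}.
\]
\item[(ii)] If $d=O(\log n)$ and $\log d\ll c\ll d$, then
\[
\beta(G)\sim\frac{d^2}{a_+c}\,\log\frac{d}{d-\log n}.
\]
\item[(iii)] If $d=O(\log n)$ and $1\ll c\ll\log d$, then
\[
\beta(G)\sim\frac{d\log a_+}{a_-c}\;e^{a_-a_+c-1}.
\]
\end{enumerate}
\end{corollary}

For example, let $d=n^x$, where $x\in(0,1)$ is fixed and $1/x$ is not an integer, and put $i=\lfloor1/x\rfloor$. Part~(i) gives $\beta(G)\sim ix\,n^{1-ix}\log n$, so here the lower bound in~\eqref{eq:BMP} is the correct one. On the other hand, \eqref{eq:BMP} does not extend to $d=O(\log n)$, even in order of magnitude. Since $I(1/a)<I(a)$ for $a>1$, we have $a_-a_+<1$, and so the value in~(iii) is $o(e^c\log n)$. We do not treat the window $d\sim\log n$ in which the graph becomes connected.

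\bigskip

Our lower bound uses the idea by which Dudek, Mitsche and Pra\l{}at~\cite{DMP} determined the set chromatic number of dense random graphs. There a vertex is described by the colour classes in which it has a neighbour. The classes are fixed before the edges leading to them are exposed. Whatever their sizes, three vertices agree with probability at most the $3/2$ power of the probability that two do. This forces a collision with enough probability to allow a union bound over all colourings. Related union bounds, based on Suen's inequality, appeared earlier in~\cite{FMMRS,BMP}.

For us the colour classes are spheres around the landmarks, and their sizes can be tuned by choosing the degrees of the landmarks. Two further difficulties arise. The vertices to be separated must also be chosen by degree, which we arrange by setting aside a family of disjoint stars. Moreover, nearby landmarks have overlapping spheres, and we must show that this gives no advantage.

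Section~\ref{sec:prelim} collects the properties of $\G(n,p)$ that we need. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a binomial random variable with mean $\mu$. \textbf{Chernoff's bound} states that $e^{-\mu I(a)}$ is an upper bound for $\Prob(X\le a\mu)$ if $a\le1$, and for $\Prob(X\ge a\mu)$ if $a\ge1$. In particular, for $x>0$ we have $\Prob(X\ge x)\le(e\mu/x)^x$, and
\begin{equation}\label{eq:Ch}
X=\mu+O(\sqrt{\mu x}+x)\quad\text{with probability at least }1-2e^{-x}.
\end{equation}
\textbf{Harris's inequality} states that the probability of an intersection of increasing events of independent coin tosses is at least the product of their probabilities. See~\cite{JLR} for both.

\bigskip

It suffices to show that every subsequence has a further subsequence along which Theorem~\ref{thm:main} holds. We may therefore assume that there is an integer $j=j(n)$ for which $c=d^j/n$ satisfies one of
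\[
\text{(A)}\quad c=\Theta(1),\qquad\qquad\text{(B)}\quad 1\ll c\ll d .
\]
Indeed, choose $j$ with $1\le c<d$, pass to a subsequence on which $1/c$ and $c/d$ converge, and decrease $j$ by one if the second limit is positive. Since $d=o(n)$, we have $j\ge2$ and hence $p\le c/d$.

We may also assume that we are always in the \textbf{sparse case} $d\le\log^5n$, where $j\to\infty$, or always in the \textbf{dense case} $d>\log^5n$. Define an integer $\ell$ and the \textbf{weight} $\tau(v)$ of a vertex $v$ by
\[
\ell=2,\quad\tau(v)=\deg(v)/d\quad\text{(sparse case)};\qquad\ell=1,\quad\tau(v)=1\quad\text{(dense case)}.
\]
Put $\eta=d^{-1/3}+c/d=o(1)$. Fix $\delta\in(0,1)$ with $(1+\eps)I(\delta)>1$, so that $J\subseteq[\delta,6]$. All error terms below are uniform in the vertices, sets and weights involved.

Let $z=\Theta(c)$. The numbers squared in the definition of $h(z)$ are positive and sum to $1$. In case~(A), two of them are $e^{-z}+o(1)$ and $1-e^{-z}+o(1)$. In case~(B), one of them is $1-(1+o(1))(e^{-z}+z/d)$. Hence in both cases
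\begin{equation}\label{eq:h}
h(z)\sim h_0(z)+\frac{2z}{d},\qquad\text{where}\quad h_0(z)=-\log\big(e^{-2z}+(1-e^{-z})^2\big).
\end{equation}
In case~(A) we have $h(z)=\Theta(1)$, and in case~(B) we have $h_0(z)\sim2e^{-z}$. In both, $1/d\ll h(z)=O(1)$. Moreover,
\begin{equation}\label{eq:stable}
\frac{\tilde z}{z}=1+o\Big(\frac1{\log d}\Big)+O(\eta)\quad\Longrightarrow\quad h(\tilde z)\sim h(z)\ \text{ and }\ e^{-\tilde z}=e^{-z}+o(h(z)).
\end{equation}
To see this, note that $\tilde z-z=o(1)$ if $z\le2\log d$. Otherwise $\tilde z\sim z$ and both exponentials are $o(1/d)$.

\bigskip

Let $B_i(R)$ and $S_i(R)$ be the sets of vertices at distance at most $i$ and exactly $i$ from a set $R$, with $B_{-1}(R)=\emptyset$. Breadth-first search finds $B_i(w)$ for all $w\in R$ by exposing only the pairs that meet $B_{i-1}(R)$. The next lemma is a standard expansion estimate (compare~\cite{BMP,DHM}), in a form that keeps track of degrees.

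\begin{lemma}\label{lem:balls}
The following hold a.a.s.
\begin{enumerate}
\item[(i)] All degrees lie in $[\delta d,6d]$.
\item[(ii)] For every non-empty $R\subseteq V$ and every $i\ge1$ (every $i\ge0$ in the dense case), both $|S_i(R)|$ and $|B_i(R)|$ are equal to
\[
\Big(1+O\big(d^{-1/3}+|R|d^i/n\big)\Big)\,d^i\sum_{w\in R}\tau(w).
\]
\item[(iii)] The diameter is at most $j+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chernoff's bound gives~(i). It also shows that in the dense case a.a.s.\ all degrees are $(1+O(d^{-2/5}))d$.

For~(ii), let $r=|R|$ and $s_i=|S_i(R)|$. The case $i=0$ is trivial. So is the case in which $rd^i/n$ exceeds a small positive constant, since then $n=O(rd^i)$.

Expose the pairs at the vertices of $R$, one vertex at a time. Call an edge \emph{surplus} if its other end lies in $R$ or has been found earlier. As long as all degrees are at most $6d$, at most $7r^2d$ of the exposed pairs can give surplus edges. Put $x=40rd(d^{-1/2}+rp)$. The probability that~(i) holds and there are at least $x$ surplus edges is at most
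\[
\Big(\frac{7er^2dp}{x}\Big)^x\le\Big(\tfrac12\min\{1,rp\sqrt d\}\Big)^{r\sqrt d}\le 2^{-r\sqrt d}\big(rp\sqrt d\big)^r .
\]
Multiplying by $\binom nr\le(en/r)^r$ gives at most $(ed^{3/2}2^{-\sqrt d})^r$, whose sum over $r\ge1$ is $o(1)$. So a.a.s.\ $0\le\sum_{w\in R}\deg(w)-s_1\le2x$ for every $R$. This proves the estimate for $s_1$.

Given the search up to depth $i\ge1$, the variable $s_{i+1}$ has distribution $\Bin(n-|B_i(R)|,1-(1-p)^{s_i})$. Apply~\eqref{eq:Ch} with $x=5r\log n$, and take a union bound over $R$ and $i$. As long as $s_t=\Theta(rd^t)$ for all $t\le i$, we obtain
\[
\frac{s_{i+1}}{ds_i}=1+O\Big(\frac{rd^{i+1}}n+\sqrt{\frac{\log n}{d^{i+1}}}\,\Big).
\]
Both errors vary geometrically with $i$, so the error accumulated on reaching depth $i$ is $O(rd^i/n+d^{-1/2})$. The estimate for $s_i$ follows by induction, and $|B_i(R)|=(1+O(1/d))s_i$.

For~(iii), fix $u$ and $v$, and find $B_{j-1}(u)$ and $B_\ell(v)$. If these sets meet, we are done. Otherwise the pairs between $S_{j-1}(u)$ and $S_\ell(v)$ are unexposed. If these spheres have the sizes given by~(ii), then they are joined by no edge with probability $\exp(-\Omega(cd^\ell))=o(n^{-2})$.
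\end{proof}

In the sparse case it is convenient to round weights towards $1$. Let $g=\lceil d/\sqrt{\log n}\,\rceil$, and consider any $a\in[\delta,6]$ with $\phi(a)\ge-\log d$. If $|a-1|\le3g/d$, put $a'=\lfloor d\rfloor/d$. Otherwise let $a'$ be a point of $(\lfloor d\rfloor+g\Z)/d$ between $a$ and $1$ with $g/d\le|a'-a|\le2g/d$. The function $\phi$ is concave with maximum $\phi(1)=\log n$, and $|a-1|\le5$. Hence
\begin{equation}\label{eq:round}
\frac{a'}a=1+o\Big(\frac1{\log d}\Big),\qquad\phi(a')\ge\phi(a)-1,\qquad\phi(a')\ge\frac{\sqrt{\log n}}6 .
\end{equation}
Let $W$ be the set of all values $a'$. Then $W\subseteq J$ and $|W|=O(\sqrt{\log n})$.

\bigskip

We next define disjoint subgraphs called \textbf{probes}, each with a \textbf{centre} and some \textbf{tips}. In the sparse case, fix a set $A$ of $\lceil n/d^{10}\rceil$ vertices. Expose the pairs meeting $A$, put $T=B_1(A)$, and expose the pairs inside $T$. A probe is a component of $G[T]$ which is a star with its centre in $A$ and its leaves outside $A$. Its tips are its leaves. In the dense case, put $T=\emptyset$ and $W=\{1\}$, and let every vertex be a probe which is its own centre and its only tip.

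The weight of a probe is the weight of its centre. Thus a probe of weight $a$ has $m=ad^{\ell-1}$ tips. Let $P_a$ be the number of probes of weight $a$.

\begin{lemma}\label{lem:probes}
In the sparse case, a.a.s.\ every weight $a$ is taken by at most $de^{\phi(a)}$ vertices. In particular, $\tau(v)'$ is defined for every $v$. Moreover, a.a.s.\ $|T|\le d^{j-4}$, and $P_a\ge e^{\phi(a)}/d^{11}$ for all $a\in W$.
\end{lemma}

\begin{proof}
Let $a\in[\delta,6]$ with $ad$ an integer. By Stirling's formula, each of $\Bin(n-1,p)$ and $\Bin(n-|A|,p)$ equals $ad$ with probability $\Theta(d^{-1/2})e^{\phi(a)}/n$. There are at most $6d$ such $a$, so the first assertion follows from Markov's inequality and Lemma~\ref{lem:balls}(i). That lemma also gives $|T|=O(n/d^9)\ll d^{j-4}$.

Expose the number of neighbours that each $v\in A$ has outside $A$. These numbers are independent. A.a.s.\ they are all at most $6d$, and for each $a\in W$ the value $ad$ occurs $\Theta(e^{\phi(a)}d^{-21/2})$ times. Condition on these numbers. A vertex $v\in A$ with value $ad$ is the centre of a probe unless it has a neighbour in $A$, or shares a neighbour with another vertex of $A$, or has a neighbour adjacent to $T\setminus A$. These events have total probability
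\[
O\big(p|A|+d^2|A|/n+d^2|A|p\big)=O(d^{-7}).
\]
By Markov's inequality, a.a.s.\ at most half of the candidates are lost for each $a\in W$.
\end{proof}

Given $R\subseteq V$ and $k\ge0$, call a probe \textbf{$k$-far} if it is disjoint from $B_k(R)$. For $w\in R$, put
\[
Z_w^k=B_k(w)\setminus\big(B_{k-1}(R)\cup T\big).
\]
If $v$ is the centre of a $k$-far probe, then
\begin{equation}\label{eq:far}
\dist(v,w)\ge k+\ell,\ \text{ with equality if and only if a tip has a neighbour in }Z_w^k .
\end{equation}
After we have found the probes and exposed the pairs meeting $B_{k-1}(R)$, we know the $k$-far probes and the sets $Z_w^k$. The pairs between the tips of these probes and these sets are still unexposed.

\begin{lemma}\label{lem:far}
A.a.s.\ the following holds for all non-empty $R\subseteq V$, all $k\ge0$ and all $a\in W$. If $m=ad^{\ell-1}$ and $\mu=P_a(1-p)^{m|B_{k-1}(R)|}$, then the number of $k$-far probes of weight $a$ is at least
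\[
\mu-O\big(\sqrt{\mu|R|\log n}+|R|\log n\big).
\]
\end{lemma}

\begin{proof}
Find the probes, fix $R$, and run breadth-first search from $R$. Give each probe its own sequence of independent coin tosses with success probability $p$. When a vertex $y\notin T$ is processed and a probe has not yet been reached, use the next tosses of that probe to decide the pairs between $y$ and its tips. A probe disjoint from $R$ can be reached only through such a pair. Hence such a probe of weight $a$ is $k$-far if its first $m|B_{k-1}(R)|$ tosses fail. For fixed $L$, the number of probes of weight $a$ whose first $mL$ tosses fail has distribution $\Bin(P_a,(1-p)^{mL})$. At most $|R|$ probes meet $R$. Now apply~\eqref{eq:Ch} with $x=5|R|\log n$, and take a union bound over $R$, $a$ and $0\le L\le n$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We first evaluate $\Lambda$, which also shows that Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main}. Recall that $h(ab/n)=h(abc)$. Since $1/d\ll h(abc)=O(1)$ for $a,b\in J$, we have $\Lambda=\Omega(\log n)$ and $\Lambda=O(d\log n)$. In particular, $\beta_0\sim\Lambda$ in the sparse case.

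If $d\gg(\log n)(\log\log n)^2$, which includes the dense case, then $a_\pm=1+o(1/\log d)$. So $\Lambda\sim2\log n/h(c)$ by~\eqref{eq:stable}. Also $h(c)\gg1/d$ and $h(c)\ge c/d\ge d/n$. Therefore
\begin{equation}\label{eq:dense}
nh(c)\ge\max\{d,\sqrt n\}\qquad\text{and}\qquad\beta_0\sim\frac{2\log(nh(c))}{h(c)},
\end{equation}
which gives part~(i) of the corollary.

In part~(ii) we have $h(abc)\sim2abc/d$. It is thus asymptotically optimal to place all the mass at $a_+$, and $\Lambda\sim\frac d{a_+c}\max_a\phi(a)/a$. The maximum is attained at $a=1-(\log n)/d$ and equals $d\log(d/(d-\log n))$.

In part~(iii) we have $h(abc)\sim2e^{-abc}$. Now all the mass goes to $a_-$, and $\Lambda\sim\max_a\phi(a)e^{aa_-c}$. By concavity $\phi(a_+-y)\le yd\log a_+$, with asymptotic equality as $y\to0$. The function $ye^{-ya_-c}$ is largest at $y=1/(a_-c)=o(1)$, and the formula follows.

\bigskip

The landmarks for the upper bound will mostly be centres of probes. The next lemma says how well they separate a given pair.

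\begin{lemma}\label{lem:pairs}
A.a.s.\ the following holds for all distinct $u,v\in V$ and all $b\in W$. Put
\[
z_u=b\tau(u)c,\qquad z_v=b\tau(v)c,\qquad\bar h=\tfrac12\big(h(z_u)+h(z_v)\big).
\]
Then the proportion of probes of weight $b$ whose centre does not separate $u$ and $v$ is at most $\exp(-(1-o(1))\bar h)$.
\end{lemma}

\begin{proof}
Let $R=\{u,v\}$, $m=bd^{\ell-1}$ and $k\in\{j-\ell-1,j-\ell\}$. We have $P_b\bar h\gg\log n$, by Lemma~\ref{lem:probes} and~\eqref{eq:round} in the sparse case and by~\eqref{eq:dense} in the dense case. Also $mp|B_{k-1}(R)|=O(c/d)=o(1)$. So, by Lemma~\ref{lem:far}, all but $o(P_b)$ probes of weight $b$ are $k$-far.

Find the probes and expose the pairs meeting $B_{k-1}(R)$. Call a $k$-far probe \emph{$k$-good} if its centre is at distance $k+\ell$ from exactly one of $u$ and $v$. By~\eqref{eq:far}, the $k$-far probes of weight $b$ are $k$-good independently, each with probability
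\[
q_k=(1-p)^{m|Z_u^k|}+(1-p)^{m|Z_v^k|}-2(1-p)^{m|Z_u^k\cup Z_v^k|}.
\]
By Lemmas~\ref{lem:balls} and~\ref{lem:probes}, the three sets in this formula have sizes $\tau(u)d^k$, $\tau(v)d^k$ and $(\tau(u)+\tau(v))d^k$, up to factors $1+O(\eta)$. Since $mpd^{j-\ell}=bc$ and $p\le\eta$, we obtain from~\eqref{eq:stable} that
\[
q_{j-\ell}=e^{-z_u}+e^{-z_v}-2e^{-z_u-z_v}+o(\bar h),\qquad q_{j-\ell-1}\sim\frac{z_u+z_v}d .
\]
Both quantities are $O(\bar h)$. By~\eqref{eq:Ch} with $x=5\log n$, a.a.s.\ the number of $k$-good probes of weight $b$ is $(q_k+o(\bar h))P_b$ for all $u$, $v$, $b$ and both values of $k$. No probe is good for both values, and the centre of a good probe separates $u$ and $v$.

In case~(B), we have $q_{j-\ell}+q_{j-\ell-1}\sim\bar h$ by~\eqref{eq:h}, and the lemma follows. In case~(A), the Cauchy--Schwarz inequality gives
\[
1-q_{j-\ell}=e^{-z_u}e^{-z_v}+(1-e^{-z_u})(1-e^{-z_v})+o(1)\le e^{-\bar h}+o(1),
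\]
which suffices because $\bar h=\Theta(1)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Under the assumptions of Theorem~\ref{thm:main}, a.a.s.\ $\beta(G)\le(1+o(1))\beta_0$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be an arbitrarily small constant, and assume that $G$ has the properties established so far.

\medskip

\emph{The sparse case.} Take a feasible $x$ in~\eqref{eq:LP} with total mass at most $(1+\alpha)\Lambda$. For each $t\in W$, choose $\lceil(1+\alpha)\sum_{b:\,b'=t}x_b\rceil$ centres of probes of weight $t$, independently and uniformly. This gives at most $(1+\alpha)^2\Lambda+|W|$ landmarks, and $|W|=o(\Lambda)$. If a vertex has weight $a$, then by~\eqref{eq:stable} and~\eqref{eq:round},
\[
\sum_bx_b\,h(ab'c)\sim\sum_bx_b\,h(a'bc)\ge2\phi(a').
\]
By Lemma~\ref{lem:pairs}, the expected number of unseparated pairs is therefore at most
\[
\Big(\sum_{v\in V}e^{-(1+\alpha/2)\phi(\tau(v)')}\Big)^2\le\Big(6ed^2\,e^{-\alpha\sqrt{\log n}/12}\Big)^2=o(1),
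\]
where we used Lemma~\ref{lem:probes} and~\eqref{eq:round}. So some choice is a resolving set.

\medskip

\emph{The dense case.} Write $h=h(c)$. By Lemma~\ref{lem:pairs}, a sample of $\lceil(2+\alpha)(\log n)/h\rceil$ independent uniform vertices leaves $o(1)$ pairs unseparated in expectation. By~\eqref{eq:dense}, this settles case~(A).

In case~(B) we use an alteration, as in the classical bound on the domination number (see~\cite{AS}). Let $C(v)=\{w:\dist(v,w)\ne j\}$. We have $|B_{j-1}(v)|\sim nc/d$. Given the search from $v$ up to depth $j-1$, the number of vertices outside $B_j(v)$ is binomial with mean at most
\[
n(1-p)^{|S_{j-1}(v)|}=n\big(e^{-c}+o(h)\big).
\]
Since $nh\gg\log n$, it follows from~\eqref{eq:Ch} and~\eqref{eq:h} that a.a.s.\ $|C(v)|\le(1+o(1))nh/2$ for all $v$. Every vertex separating $u$ and $v$ lies in $C(u)\cup C(v)$, so Lemma~\ref{lem:pairs} gives $|C(u)\cup C(v)|\ge(1-o(1))nh$. Hence, for all $u\ne v$,
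\[
|C(v)|\sim nh/2\qquad\text{and}\qquad|C(u)\cap C(v)|=o(nh).
\]

Sample $r=\lceil2(1+\alpha)\log(nh)/h\rceil$ independent uniform vertices. Fix $\xi\in(0,1)$ with $(1+\alpha)I(\xi)>1$, and put $y=\xi\log(nh)=\Theta(\log n)$. Call $v$ \emph{weak} if fewer than $y$ samples lie in $C(v)$. By Chernoff's bound this has probability at most $1/(nh)$, so the expected number of weak vertices is at most $1/h=o(r)$. For $u\ne v$, the probability that at least $y$ samples lie in $C(u)\cap C(v)$ is at most $(er\cdot o(h)/y)^y=o(n^{-2})$.

Thus for some sample there are $o(r)$ weak vertices, and every set $C(u)\cap C(v)$ contains fewer than $y$ samples. If $u$ is not weak and $v\ne u$, then some sample lies in $C(u)\setminus C(v)$, and it separates $u$ and $v$. Adding the weak vertices to the sample therefore gives a resolving set of size at most $(1+\alpha+o(1))\beta_0$.
\end{proof}

\section{Lower bound}\label{sec:lower}

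We need two auxiliary lemmas. For a discrete random variable $X$, let $\kappa(X)=\sum_x\Prob(X=x)^2$ be its \textbf{collision probability}. Part~(i) below is a version of the collision argument of~\cite[Section~4]{DMP}, stated for an arbitrary distribution because our classes overlap.

\begin{lemma}\label{lem:birthday}
Let $X$ be a discrete random variable, and let $\kappa=\kappa(X)$.
\begin{enumerate}
\item[(i)] The probability that $F$ independent copies of $X$ are all distinct is at most $\exp(1-F\sqrt\kappa/21)$.
\item[(ii)] If $Y$ takes at most $K$ values, then $\kappa((X,Y))\ge\kappa/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three independent copies of $X$ agree with probability
\[
\sum_x\Prob(X=x)^3\le\kappa\max_x\Prob(X=x)\le\kappa^{3/2}.
\]
Let $t=\lceil20/\sqrt\kappa\,\rceil$, and let $N$ count the equal pairs among $t$ copies. Then $\E N=\binom t2\kappa\ge190$, and
\[
\Var N\le\E N+t(t-1)(t-2)\kappa^{3/2}\le(1+2t\sqrt\kappa)\,\E N\le43\,\E N .
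\]
By Chebyshev's inequality, $\Prob(N=0)\le43/190<1/e$. Part~(i) follows by considering $\lfloor F/t\rfloor$ disjoint groups of $t$ copies. For~(ii), apply the Cauchy--Schwarz inequality to $\Prob(X=x)=\sum_y\Prob(X=x,Y=y)$.
\end{proof}

The set $Z_w^k$ can be much smaller than $B_k(w)$. For instance, if $k\ge1$ and all neighbours of $w$ are landmarks, then it is empty. The second lemma bounds the total loss.

\begin{lemma}\label{lem:loss}
Suppose that $G$ satisfies the conclusions of Lemmas~\ref{lem:balls} and~\ref{lem:probes}. Let $R$ be a set of $r\ge1$ vertices, let $j-\ell\le k\le j-1$, and suppose that $rd^k/n=O(d^{1/3})$. For $w\in R$ put $\lambda_w^k=1-|Z_w^k|/|B_k(w)|$. Then, for a sufficiently large constant $K$,
\[
\sum_{w\in R:\ \lambda_w^k>K\eta}\lambda_w^k=O(r/d).
\]
\end{lemma}

\begin{proof}
The set $L=B_{k-1}(R)\cup T$ has size $O(rd^{k-1})$. Let $R'\subseteq R$ be a set of at most $\lceil rd^{-2/3}\rceil$ vertices, all with $\lambda_w^k>K\eta$. Then $|R'|d^k/n=O(\eta)$, and Lemma~\ref{lem:balls}(ii) gives
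\begin{align*}
\sum_{w\in R'}\lambda_w^k|B_k(w)|=\sum_{w\in R'}|B_k(w)\cap L|
&\le|L|+\sum_{w\in R'}|B_k(w)|-|B_k(R')|\\
&\le|L|+O(\eta)\sum_{w\in R'}|B_k(w)| .
\end{align*}
For large $K$ the last term is at most half of the left-hand side. Since $|B_k(w)|=\Theta(d^k)$, we get $\sum_{w\in R'}\lambda_w^k\le K_0r/d$, with $K_0$ independent of $K$. If $R'$ had $\lceil rd^{-2/3}\rceil$ elements, this sum would exceed $Kr/d$. So for $K\ge K_0$ there are fewer than $\lceil rd^{-2/3}\rceil$ vertices with $\lambda_w^k>K\eta$, and we may put all of them in $R'$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem~\ref{thm:main}, a.a.s.\ $\beta(G)\ge(1-o(1))\beta_0$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$, and put $r=\lfloor(1-\alpha)\beta_0\rfloor$ and $k=j-\ell$. A superset of a resolving set is resolving, so it suffices to show that a.a.s.\ no set of size $r$ is resolving. We write $Z_w$ for $Z_w^k$.

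\medskip

Fix a set $R$ of size $r$ and a weight $a\in W$, and let $m=ad^{\ell-1}$. Find the probes and expose the pairs meeting $B_{k-1}(R)$. In the sparse case, expose also all remaining pairs except those containing a tip of a $k$-far probe. This determines $B_{k+1}(w)\setminus T$ for each $w\in R$, since a shortest path from $w$ to a vertex of this set has all its other vertices in $B_k(R)$.

Define the \textbf{pattern} $(\sigma_w)_{w\in R}$ of a $k$-far probe as follows. If a tip has a neighbour in $Z_w$, put $\sigma_w=j$. If not, put $\sigma_w=j+1$, with one exception: in the sparse case, put $\sigma_w=j+2$ if no tip has a neighbour in $B_{k+1}(w)\setminus T$. If the diameter is at most $j+\ell$, then $\sigma_w$ is the distance from $w$ to the centre of the probe. This follows from~\eqref{eq:far} and, in the sparse case, from the fact that the only neighbour of a tip in $T$ is the centre.

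Let $F$ be the number of $k$-far probes of weight $a$. Given the exposed pairs, their patterns are independent and identically distributed, since they are obtained by the same rule from disjoint sets of unexposed pairs. Let $\kappa$ be the collision probability of this distribution. Both $F$ and $\kappa$ are determined by the exposed pairs. By Lemma~\ref{lem:birthday}(i), the probability that
\begin{equation}\label{eq:goal}
F\sqrt\kappa\ge r\log^2n
\end{equation}
and yet all $F$ patterns are distinct is at most $\exp(1-(r\log^2n)/21)$. There are at most $n^{r+1}$ choices of $(R,a)$. Hence a.a.s.\ no resolving set of size $r$ satisfies~\eqref{eq:goal} for any $a\in W$.

\bigskip

From now on, assume that $G$ satisfies the conclusions of Lemmas~\ref{lem:balls}--\ref{lem:far}, and let $R$ be any set of size $r$. It remains to find $a\in W$ satisfying~\eqref{eq:goal}. Given $a$, write
\[
z_w=a\tau(w)c\qquad\text{and}\qquad H=\sum_{w\in R}h(z_w).
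\]
We choose $a$ so that $H=O(\log n)$ and, whatever the $o(1)$ term,
\begin{equation}\label{eq:choice}
P_a\,e^{-(1+o(1))H/2}\gg r\log^2n .
\end{equation}

In the dense case, take $a=1$. By~\eqref{eq:dense}, $H\le(2-2\alpha+o(1))\log(nh(c))$. So the left-hand side of~\eqref{eq:choice} is at least $n^{\alpha/4}/h(c)$, while $r=O((\log n)/h(c))$.

In the sparse case, place mass $1/(1-\alpha/2)$ at $\tau(w)'$ for each $w\in R$. The total mass is less than $\Lambda$, so a constraint of~\eqref{eq:LP} is violated. That is, some $a_0\in J$ satisfies
\[
\sum_{w\in R}h\big(a_0\tau(w)'c\big)<(2-\alpha)\phi(a_0).
\]
Take $a=a_0'$. By~\eqref{eq:stable} and~\eqref{eq:round}, $H\le(2-\alpha+o(1))\phi(a)$. By Lemma~\ref{lem:probes}, the left-hand side of~\eqref{eq:choice} is at least $e^{\alpha\phi(a)/3}\ge e^{\alpha\sqrt{\log n}/18}$, while $r=O(\log^6n)$.

\medskip

With this choice of $a$, Lemma~\ref{lem:balls}(ii) gives
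\[
mp|B_k(w)|=(1+O(\eta))z_w\qquad\text{and}\qquad mp|B_{k-1}(R)|\le(1+o(1))\sum_{w\in R}\frac{z_w}d .
\]
The last sum is at most $(1+o(1))H/2$ by~\eqref{eq:h}. So~\eqref{eq:choice} shows that $\mu\gg r\log n$ in Lemma~\ref{lem:far}, and therefore
\begin{equation}\label{eq:F}
F\ge\tfrac12P_a\exp\Big(-\sum_{w\in R}\frac{z_w}d-o(H)\Big).
\end{equation}

\medskip

\noindent\textbf{Claim:} $\kappa\ge\exp\big(-\sum_{w\in R}h_0(z_w)-o(H)\big)$.

\medskip

\noindent\textit{Proof of the claim.}
Since $h(z_w)\gg1/d$, we have $r/d=o(H)$. Each coordinate of a pattern takes at most three values. By Lemma~\ref{lem:birthday}(ii), we may therefore discard $O(r/d)$ coordinates and prove the bound for the collision probability of the others.

Since $h(z_w)=\Omega(c/d)$ and $H=O(\log n)$, we also have $rc/d=O(\log n)$. Thus $rd^k/n=O((\log n)/d^{\ell-1})=O(d^{1/3})$, and Lemma~\ref{lem:loss} applies.

\medskip

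\emph{Case} (B). Discard the $O(r/d)$ landmarks with $\lambda_w^k>1/2$. For a remaining landmark $w$, put $\tilde z_w=mp|B_k(w)|$. Then
\[
q_w:=\Prob(\sigma_w\ne j)=(1-p)^{m|Z_w|}\le\exp\big(-(1-\lambda_w^k)\tilde z_w\big)=o(1).
\]
If $\lambda_w^k\le K\eta$, then $q_w\le e^{-z_w}+o(h(z_w))$ by~\eqref{eq:stable}. Otherwise, convexity of the exponential and~\eqref{eq:stable} give
\[
q_w\le e^{-\tilde z_w}+\lambda_w^k=e^{-z_w}+o(h(z_w))+\lambda_w^k .
\]
By Lemma~\ref{lem:loss}, the sum of $q_w$ over the remaining landmarks is at most $\sum_{w\in R}e^{-z_w}+o(H)$. The events $\{\sigma_w=j\}$ are increasing in the unexposed pairs. By Harris's inequality, two independent patterns are both equal to $j$ in all remaining coordinates with probability at least
\[
\prod_w(1-q_w)^2\ge\exp\Big(-2\sum_{w\in R}e^{-z_w}-o(H)\Big).
\]
Since $h_0(z_w)\sim2e^{-z_w}$, the claim follows.

\medskip

\emph{Case} (A). Here $H=\Theta(r)$, so $r=O(\log n)$ and $rd^k/n=o(1)$. By Lemmas~\ref{lem:balls} and~\ref{lem:probes}, the set $Z=\bigcup_wZ_w=S_k(R)\setminus T$ has size $(1-o(1))\sum_w|B_k(w)|$. Let $Z_w^*$ consist of the vertices of $Z_w$ that lie in no other set $Z_u$, and let $Z^\circ=Z\setminus\bigcup_wZ_w^*$. Since $\sum_w|Z_w^*|\ge2|Z|-\sum_w|Z_w|$, we have
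\[
\sum_{w\in R}\big(|B_k(w)|-|Z_w^*|\big)=o(rd^k)\qquad\text{and}\qquad|Z^\circ|=o(rd^k).
\]
Define $z_w^*$ by $e^{-z_w^*}=(1-p)^{m|Z_w^*|}$. As $mpd^k=\Theta(1)$, it follows that $\sum_w|z_w^*-z_w|=o(r)$.

For a $k$-far probe of weight $a$, let $\mathcal E$ be the event that no tip has a neighbour in $Z^\circ$. It has probability $e^{-o(r)}$. In the sparse case we must also rule out the value $j+2$. There $rd^{k+1}/n=O(1)$, so by Lemma~\ref{lem:loss} we may discard the $O(r/d)$ landmarks with $\lambda_w^{k+1}>1/2$. We add to $\mathcal E$ the requirement that some tip has a neighbour in $Z_w^{k+1}$ for each remaining $w$. This fails with probability at most $re^{-\Omega(d)}=o(1)$, and it involves no pair meeting $Z$. So we still have $\Prob(\mathcal E)=e^{-o(r)}$.

Let $\chi_w$ indicate that some tip has a neighbour in $Z_w^*$. These indicators and the event $\mathcal E$ are mutually independent, and $\kappa(\chi_w)=e^{-h_0(z_w^*)}$. On $\mathcal E$ we have $\sigma_w=j+1-\chi_w$ for every remaining $w$. Hence two independent patterns agree in all remaining coordinates with probability at least
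\[
\Prob(\mathcal E)^2\prod_{w\in R}e^{-h_0(z_w^*)}=\exp\Big(-\sum_{w\in R}h_0(z_w)-o(r)\Big),
\]
where we used that $h_0$ is Lipschitz on $[0,\infty)$. This proves the claim. \hfill$\square$

\medskip

Combining~\eqref{eq:F}, the claim and~\eqref{eq:h}, we obtain
\[
F\sqrt\kappa\ge\tfrac12P_a\exp\Big(-\frac12\sum_{w\in R}\Big(h_0(z_w)+\frac{2z_w}d\Big)-o(H)\Big)=\tfrac12P_a\,e^{-(1+o(1))H/2}.
\]
By~\eqref{eq:choice}, inequality~\eqref{eq:goal} holds, and so $R$ is not a resolving set.
\end{proof}

\end{document}
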